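\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\la{\langle}
\def\ra{\rangle}
\def\cU{{\cal U}}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\vt{\vartheta}
\def\ve{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{D terms from D6-branes and full stabilization of the main moduli\\
in Minkowski and de Sitter flux vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single $U(1)$ D term can complete the stabilization of the untwisted closed string
moduli at zero or positive vacuum energy, with only NSNS, RR and geometrical fluxes. We work in the
type-IIA orientifold of the twisted $T^6/(Z_2\times Z_2)$, with one stack of D6-branes at small
angles, and impose all the bulk and localized Bianchi identities. We construct analytically Minkowski
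and de Sitter minima in which thirteen scalars are massive and the fourteenth is absorbed by the brane
vector. The de Sitter minima occur for infinitely many choices of integer fluxes. Although the angles
can be arbitrarily small, the two-derivative approximation to the brane action misses these minima.
With a different gauge kinetic function, the same mechanism works in an anomaly-free two-derivative
${\cal N}=1$ supergravity without charged matter. The results concern the classical potential, with
open string and twisted fields set to zero.
\end{abstract}

\section{Introduction}

Type-IIA orientifolds with fluxes generate a classical potential for the dilaton and for all the
untwisted metric moduli. On the orbifold $T^6/(Z_2\times Z_2)$ these fields belong to seven chiral
multiplets, the \emph{main} moduli. Their potential is known in closed form and has stable
supersymmetric $AdS_4$ vacua \cite{dkpz,vzIIA,cfi}. It is much harder to make all of them massive when
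the vacuum energy is zero or positive.

Villadoro and Zwirner \cite{vz} added to this potential the D terms of D6-branes at angles. They showed
that the Dirac-Born-Infeld (DBI) action reproduces the standard supergravity formula near
supersymmetric angles, and that Bianchi identities (BI) localized on the branes keep the superpotential
gauge invariant. They also met two obstacles. In the no-scale models they examined, D terms cannot lift
all the flat directions, and they found no Minkowski vacuum with all the main moduli fixed. They left
open whether these D terms can produce a metastable de Sitter vacuum.

Later work made both questions sharper. De Sitter extrema are excluded for Calabi-Yau orientifolds with
$p$-form fluxes and O6/D6 sources \cite{hktt}. With geometrical fluxes they exist, in particular on
$SU(2)\times SU(2)$ \cite{su2}, but the examples in the literature are tachyonic \cite{hunt,review}.
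This has been conjectured to hold in general \cite{andriot}, and has been proved for a class of F-term
potentials near no-scale points \cite{jz}. For zero vacuum energy, it was conjectured in \cite{mmc} that
a solution of ten-dimensional supergravity always has a massless combination of the dilaton and the
metric moduli. Minkowski vacua without massless scalars are known in non-geometrical Landau-Ginzburg
models \cite{lg}.

The tachyon has been removed by enlarging the set of ingredients. One can use non-geometrical fluxes
\cite{cgm}, a gauged R symmetry \cite{vzprl}, or D6-branes at angles together with corrections to the
classical potential \cite{ptw}. Two results are closest to ours. Kallosh and Wrase \cite{kw} obtained de
Sitter minima of the closed string potential on $SU(2)\times SU(2)$ by adding anti-D6-branes, described
by a nilpotent multiplet. Their model has no D terms, and their example has unquantized fluxes and brane
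numbers. Bl{\aa}b\"ack, Danielsson and Dibitetto \cite{bdd} obtained a solution without tachyons, but
with a flat direction, by violating the Jacobi identities for the geometrical fluxes.

In this paper we answer both questions of \cite{vz} in the affirmative, using only the ingredients of
that paper. We call a vacuum \emph{fully massive} if one axion is absorbed by a $U(1)$ vector and the
Hessian of the potential is positive definite on the other thirteen real components of the main moduli.
Our results are the following.
\begin{enumerate}
\item[(i)] With the DBI potential of one tilted stack of D6-branes, and with all the bulk and localized
BI of \cite{vz} satisfied, there are fully massive Minkowski and de Sitter vacua. The angles of the
stack can be made arbitrarily small. There are no anti-branes, Kaluza-Klein monopoles, non-geometrical
fluxes or quantum corrections.
\item[(ii)] Infinitely many of these de Sitter vacua have integer fluxes, wrapping numbers and brane
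numbers, at the fixed O6 charge of \cite{vz}.
\item[(iii)] These vacua are lost if the brane potential is replaced by its two-derivative form, however
small the angles. The small-angle bound of \cite{vz} is therefore not sufficient to determine the vacuum
structure.
\item[(iv)] With the same superpotential and gauging, and a gauge-invariant linear gauge kinetic
function, standard two-derivative ${\cal N}=1$ supergravity has fully massive Minkowski and de Sitter
vacua. This theory has no charged matter.
\end{enumerate}
As in \cite{vz,kw}, all scalars other than the main moduli are set to zero. We do not claim that the
vacua in (i) and (ii) are stable string backgrounds: they lie at small volume, and some brane
intersections carry open string tachyons. We return to this in section~\ref{sec:concl}.

The rest of this introduction fixes the conventions. In section~\ref{sec:model} we choose the fluxes and
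branes and compute the potential. In section~\ref{sec:limit} we find a small-angle limit in which the
potential becomes a sum of squares, and derive a criterion for fully massive vacua. We prove (i) and
(ii) in section~\ref{sec:vacua}, and (iii) and (iv) in section~\ref{sec:two}. The Appendix contains some
algebraic identities and the explicit data of the vacua.

\subsection{Superpotential, Bianchi identities and D terms}

We recall the results of \cite{vz} that we need. The main moduli are $T_A=t_A+i\tau_A$ $(A=1,2,3)$ and
$U_I$ $(I=0,1,2,3)$, with $u_I=\Re U_I$, $U_0\equiv S$ and $u_0\equiv s$. Throughout, $(A,B,C)$ is a
cyclic permutation of $(1,2,3)$, and a sum or product without a label runs over $A$. The K\"ahler
potential and the superpotential are
\begin{align}
K&=-\log(s\,t_1t_2t_3\,u_1u_2u_3)\,,\\
4W&=e_0+i\sum e_AT_A-\sum g_AT_BT_C-im\,T_1T_2T_3
+\sum_I\Big(ih_I+\sum\omega_{AI}T_A\Big)U_I\,.
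\label{Wgen}
\end{align}
Here $e_0,e_A,g_A,m$ are the RR 6-, 4-, 2- and 0-form fluxes, $h_I$ is the NSNS flux and $\omega_{AI}$
are the geometrical fluxes.

To a D6-brane with wrapping numbers $(m_A,n_A)$ we associate
\begin{gather}
p_I=(m_1m_2m_3,\,-m_An_Bn_C)\,,\qquad q^I=(n_1n_2n_3,\,-n_Am_Bm_C)\,,\\
\Omega=\sum_Ip_Iu_I+i\sqrt{s\,u_1u_2u_3}\,\sum_I\frac{q^I}{u_I}\,.
\end{gather}
Our $p_A$ and $q^A$ include the minus signs that are written explicitly in \cite{vz}. The $U(1)$ on the
brane shifts $\Im U_I$ in the direction $q^I$.

There are three consistency conditions, eqs.~(A.2)--(A.4) of \cite{vz}. First, the geometrical fluxes
must obey the Jacobi identities. Second, the RR BI require
\begin{equation}
m\,h_I+\sum\omega_{AI}\,g_A=\sum_aN_a\,p_{aI}-32\,,
\label{tad}
\end{equation}
where $a$ runs over the stacks and their orientifold images. Third, each stack must obey the localized
BI, which generalize the Freed-Witten condition \cite{fw,cfi}:
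\begin{equation}
\sum_Ih_I\,q_a^I=0\,,\qquad \sum_I\omega_{AI}\,q_a^I=0\,.
\label{loc}
\end{equation}
The potential is $V=V_F+V_D$, where $V_F$ is the usual F-term potential and \cite{bbkl,vz}
\begin{equation}
V_D=\sum_a\frac{N_a}{2}\,\frac{|\Omega_a|-\Re\Omega_a}{s\,u_1u_2u_3}\,.
\label{VD}
\end{equation}
If $\Re\Omega>0$ and
\begin{equation}
|\Im\Omega|\ll\Re\Omega\,,
\label{bound}
\end{equation}
then $|\Omega|-\Re\Omega\simeq(\Im\Omega)^2/(2\Re\Omega)$. This replacement gives the two-derivative
D-term potential, with $D\propto\sum_Iq^I/u_I$ and gauge kinetic function $f\propto\sum_Ip_IU_I$.

\section{A tilted stack of D6-branes on $SU(2)\times SU(2)$}
\label{sec:model}

\subsection{Fluxes and branes}

We fix a positive integer $M$ and take
\begin{equation}
4W=e+\sum Q_AT_BT_C-im\,T_1T_2T_3+\sum T_AL_A\,,\qquad
L_A=S+M^2(U_B+U_C-U_A)\,,
\label{W}
\end{equation}
with $e$ real and $m,Q_A>0$. The geometrical fluxes, whose components are listed in the Appendix, are the
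structure constants of
\begin{equation}
[X_i,X_j]=-M^2\epsilon_{ijk}X_k\,,\qquad [X_i,Y_j]=-M^2\epsilon_{ijk}Y_k\,,\qquad
[Y_i,Y_j]=-\epsilon_{ijk}X_k\,.
\label{alg}
\end{equation}
The combinations $X_i\pm MY_i$ generate two commuting copies of $su(2)$, so the Jacobi identities hold.

We wrap $N$ D6-branes on $(1,M)\otimes(1,M)\otimes(1,M)$ and add their images. This tilted stack has
\begin{equation}
p_I=(1,-M^2,-M^2,-M^2)\,,\qquad q^I=(M^3,-M,-M,-M)\,.
\end{equation}
The three $L_A$ are invariant under a shift along $q^I$, so eq.~(\ref{loc}) holds. The axion in this
direction is absorbed by the vector, and the remaining RR axions are the three $\Im L_A$.

Finally, we place $N_I$ D6-branes, images included, parallel to the $I$-th O6-plane. They have
$\Omega=u_I$ and $q=0$, so they do not contribute to $V_D$ or to eq.~(\ref{loc}). Since $g_A=-Q_A$,
eq.~(\ref{tad}) becomes
\begin{equation}
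N_0=32-2N-\sum Q_A\,,\qquad N_A=32+M^2\,(2N+Q_A-Q_B-Q_C)\,.
\label{tad2}
\end{equation}

\subsection{The scalar potential}

We describe the ratios $u_A/s$ by three positive variables $\vt_A$, the tangents of the angles of the
tilted stack:
\begin{equation}
r_A\equiv\frac{M^2u_A}{s}=\vt_B\vt_C\,,\qquad
\Re L_A=s\,(1+r_B+r_C-r_A)\,,\qquad \Omega=s\prod(1-i\vt_A)\,.
\label{ang}
\end{equation}
To compute $V_F$ we expand $W$ in the real parts of the moduli, with axion-dependent coefficients, as in
\cite{vzIIA,bilinear}:
\begin{equation}
4W=\rho_0+i\sum\rho_At_A+\sum(Q_A+m\tau_A)\,t_Bt_C-im\,t_1t_2t_3+\sum(t_A+i\tau_A)\Re L_A\,,
\label{Wexp}
\end{equation}
where
\begin{gather}
\rho_A=\Im L_A+Q_B\tau_C+Q_C\tau_B+m\tau_B\tau_C\,,\qquad \rho_0=E-\sum\tau_A\rho_A\,,\\
E=e+\sum Q_A\tau_B\tau_C+2m\,\tau_1\tau_2\tau_3\,.
\end{gather}
Since $W$ is at most linear in each modulus,
$e^{-K}V_F=\sum_{i=1}^7|W^{(i)}|^2-3|W|^2$, where $W^{(i)}$ is $W$ with the sign of the $i$-th real part
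reversed. If two monomials in eq.~(\ref{Wexp}) differ in $\ell$ of the seven variables, their product
thus has weight $4-2\ell$. Pairs with odd $\ell$ drop out, because one monomial is real and the other
imaginary. The pairs with $\ell=4$ are $(t_Bt_C,t_Au_I)$, $(t_1t_2t_3,u_I)$ and $(t_Bu_I,t_Cu_J)$ with
$I\neq J$, and there are none with $\ell=6$. Hence
\begin{align}
4e^{-K}V_F={}&\rho_0^2+\sum\rho_A^2t_A^2+\sum(Q_A+m\tau_A)^2t_B^2t_C^2+m^2(t_1t_2t_3)^2
-2t_1t_2t_3\sum Q_A\Re L_A\nonumber\\
&+s^2\Big[\Big(\sum\tau_A\Big)^2+\sum r_A^2(\tau_B+\tau_C-\tau_A)^2\Big]\nonumber\\
&+s^2\Big[\Big(\sum t_A^2\Big)\Big(1+\sum r_A^2\Big)-4\sum t_Bt_C\,(r_A+r_Br_C)\Big]\,.
\label{VF}
\end{align}

The RR axions appear only in the first two terms. We trade them for
$\hat\rho_A=\rho_A-\tau_AE/(t_A^2Z)$, with $Z=1+\sum\tau_A^2/t_A^2$, and find
\begin{equation}
\rho_0^2+\sum\rho_A^2t_A^2=\frac{E^2}{Z}+\Big(\sum\tau_A\hat\rho_A\Big)^2+\sum t_A^2\hat\rho_A^2\,.
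\label{axions}
\end{equation}
At $\hat\rho_A=0$ the potential is stationary in these three fields, their Hessian is positive definite,
and its mixed entries with the other fields vanish. We set $\hat\rho_A=0$ from now on.

The term $E^2/Z$ will be essential, and it is present because of gauge invariance. If $W$ depended on all
four RR axions, they could set $\rho_0$ and the $\rho_A$ to zero. The localized BI leave only three
axions to do this.

For the remaining ten fields we use the $\vt_A$ and the variables $\mu>0$, $a_A>0$, $b_A$ defined by
\begin{equation}
T_A=\frac{\mu}{m}\,(a_A+ib_A)\,,\qquad s=\frac{\mu}{m}\,a_1a_2a_3\,.
\label{vars}
\end{equation}
Dividing eq.~(\ref{VF}) by $s\,t_1t_2t_3=s^2\mu^2/m^2$ and completing the squares, we obtain the exact
expression
\begin{equation}
V=\frac{\cU}{4u_1u_2u_3}=\frac{m^3M^6}{4}\,\frac{\cU}{\mu^3(a_1a_2a_3)^3(\vt_1\vt_2\vt_3)^2}\,,
\label{VU}
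\end{equation}
with
\begin{align}
\cU={}&\frac{\cE^2}{(a_1a_2a_3)^2\,(1+\sum b_A^2/a_A^2)}
+\sum\Big(a_A-\frac{Q_A+\mu b_A}{a_A}\Big)^2+\Big(\mu+\sum b_A\Big)^2\nonumber\\
&-2\sum r_A\,(2a_Ba_C+Q_B+Q_C-Q_A)+\lambda\,d(\vt)\nonumber\\
&+\Big(\sum a_A^2\Big)\Big(\sum r_A^2\Big)-4\sum a_Ba_Cr_Br_C+\sum r_A^2(b_B+b_C-b_A)^2\,,
\label{U}\\[4pt]
\cE={}&\frac{e\,m^2}{\mu^2}+\sum Q_Ab_Bb_C+2\mu\,b_1b_2b_3\,.
\end{align}
The term $\lambda\,d(\vt)$ is the D term. From eqs.~(\ref{VD}) and (\ref{ang}),
\begin{equation}
\lambda=2N\,,\qquad d(\vt)=2\Big[\prod\sqrt{1+\vt_A^2}-1+\sum r_A\Big]\,.
\label{dDBI}
\end{equation}
In the next section we only use that $d$ is analytic near $\vt=0$, with
\begin{equation}
d(\vt)=\Big(\sum\vt_A\Big)^2+d_4(\vt)+O(\vt^6)
\label{dexp}
\end{equation}
and $d_4$ homogeneous of degree four. For eq.~(\ref{dDBI}), $d_4=\Xi(\vt)/4$, where
\begin{equation}
\Xi(v)\equiv2\sum v_B^2v_C^2-\sum v_A^4=\Big(\sum v_A\Big)\prod(v_B+v_C-v_A)\,.
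\label{heron}
\end{equation}

Notice also that $V$ is multiplied by a positive constant under
\begin{equation}
(a_A,b_A,\mu)\to\zeta\,(a_A,b_A,\mu)\,,\qquad (Q_A,\lambda)\to\zeta^2(Q_A,\lambda)\,,\qquad
e\to\zeta^6e\,,\qquad(\zeta>0)\,.
\label{scale}
\end{equation}
We may therefore work with any convenient normalization of the $Q_A$ and rescale at the end.

\section{The small-angle limit}
\label{sec:limit}

For $\vt\to0$ only the first line of eq.~(\ref{U}) survives, and we recover a no-scale model. Expansions
around no-scale points were used in the search for de Sitter vacua in \cite{bddv,jz}. Here we take two
further steps. We tune the D term to cancel the F term at order $\vt^2$ along one ray. We also let $\mu$
and $b_A$ vanish at the same rate as the angles, so that $\cE^2$ competes with the terms of order
$\vt^4$.

\subsection{Cancellation between F and D terms}

Choose three numbers $\kappa_A>0$ with $\sum\kappa_A=1$, and define
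\begin{gather}
\beta=\sum\kappa_B\kappa_C\,,\qquad \ve=\kappa_1\kappa_2\kappa_3\,,\qquad
\lambda_0=\frac{4(\beta-\ve)}{\beta}\,,\\
c_A=1+\kappa_A\,,\qquad \Delta=c_1c_2c_3\,,\qquad
\bar\vt_A=\kappa_A(1-\kappa_A)\,,\qquad \bar r_A=\bar\vt_B\bar\vt_C\,.
\end{gather}
Then $\sum\bar\vt_A=2\beta$, $\prod(1-\kappa_A)=\beta-\ve$ and $(c_B+c_C)^2-c_A^2=8(1-\kappa_A)$. For
$Q_A=c_A^2$, $a_A=c_A$ and $\lambda=\lambda_0$, the part of the second line of eq.~(\ref{U}) that is
quadratic in $\vt$ is
\begin{equation}
P(\vt)=\lambda_0\Big(\sum\vt_A\Big)^2-16\sum(1-\kappa_A)\,\vt_B\vt_C\,.
\end{equation}
The vector $\bar\vt$ lies in the kernel of this form, because
\begin{equation}
\partial_AP(\bar\vt)=4\beta\lambda_0-16\,(1-\kappa_B)(1-\kappa_C)(\kappa_B+\kappa_C)=0\,.
\end{equation}
If $\sum\phi_A=0$, then for any number $w$
\begin{equation}
P(w\bar\vt+\phi)=-16\sum(\kappa_B+\kappa_C)\,\phi_B\phi_C=16\sum\kappa_A\phi_A^2\,.
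\label{Ppos}
\end{equation}
At this order the two ratios of the angles are fixed, and their common scale is flat.

\subsection{The limiting potential}

We introduce a small parameter $\delta>0$ and a detuning $\eta$, and choose the couplings
\begin{equation}
Q_A=c_A^2\,,\qquad e\,m^2=-\Delta\,\delta^4\,,\qquad
\lambda=\lambda_0-\frac{\delta^2\eta}{4\beta^2}\,.
\label{params}
\end{equation}
We parametrize the ten fields as
\begin{equation}
\mu=\delta\sqrt\Lambda\,,\quad
b_A=-\big(\delta\sqrt\Lambda-\delta^2y\big)\,c_Ax_A\,,\quad
a_A=c_A+\delta^2\alpha_A\,,\quad
\vt_A=\delta\sqrt\xi\,\bar\vt_A+\delta^2\phi_A\,,
\label{coords}
\end{equation}
with $\Lambda,\xi>0$, $\sum c_Ax_A=1$ and $\sum\phi_A=0$. On any compact set of the new variables, this
is a regular change of coordinates for small $\delta>0$. It is convenient to define
\begin{equation}
\la v,v'\ra=\frac12\sum c_A\,(v_Bv'_C+v_Cv'_B)\,,\qquad
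k_A=c_B\bar r_C+c_C\bar r_B\,,\qquad
\psi=\frac1\Lambda-\Lambda\,\la x,x\ra\,,
\end{equation}
so that $\sum k_Av_A=2\la v,\bar r\ra$.

Each line of eq.~(\ref{U}) is now of order $\delta^4$. In the first line,
$\cE=-\delta^2\Delta\,\psi+O(\delta^3)$ and $\mu+\sum b_A=\delta^2y$. In the second, eq.~(\ref{Ppos})
removes the terms of order $\delta^2$ and $\delta^3$. In the third, the last term is of order $\delta^6$.
Therefore $\delta^{-4}\cU$ is analytic at $\delta=0$, where it equals, line by line,
\begin{align}
\cU_0={}&\psi^2+\sum(2\alpha_A+\Lambda x_A)^2+y^2\nonumber\\
&+16\sum\kappa_A\phi_A^2-4\xi\sum k_A\alpha_A-\eta\,\xi+\lambda_0\,d_4(\bar\vt)\,\xi^2\nonumber\\
&+\xi^2\Big[\Big(\sum c_A^2\Big)\Big(\sum\bar r_A^2\Big)-4\sum c_Bc_C\bar r_B\bar r_C\Big]\,.
\end{align}
Completing the squares in $\alpha_A$ gives
\begin{gather}
\cU_0=\sum(2\alpha_A+\Lambda x_A-\xi k_A)^2+y^2+16\sum\kappa_A\phi_A^2+F\,,
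\label{U0}\\
F=\psi^2+4\xi\Lambda\,\la x,\bar r\ra+\Gamma\,\xi^2-\eta\,\xi\,,
\label{F}
\end{gather}
where
\begin{equation}
\Gamma=R^2-8\sum c_Bc_C\bar r_B\bar r_C+\lambda_0\,d_4(\bar\vt)\,,\qquad R=\sum c_A\bar r_A\,.
\label{Gamma}
\end{equation}

\subsection{A criterion for fully massive vacua}
\label{sec:crit}

The matrix of the form $\la\cdot,\cdot\ra$ has zero trace and determinant $\Delta/4>0$, so its signature
is $(+,-,-)$. The vector $\hat x_A=c_A(c_B^2+c_C^2-c_A^2)/\Xi(c)$ satisfies
\begin{equation}
\sum c_A\hat x_A=1\,,\qquad \la\hat x,v\ra=k\sum c_Av_A\quad(\forall\,v)\,,\qquad
k=\frac{\Delta}{\Xi(c)}=\frac{2+\beta+\ve}{32(\beta-\ve)}>0\,.
\label{xhat}
\end{equation}
In particular $\la\hat x,\hat x\ra=k>0$, so the form is negative definite on the plane $\sum c_Az_A=0$.

We now show that fully massive Minkowski and de Sitter vacua exist, for all sufficiently small $\delta$,
provided that
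\begin{equation}
0<\Gamma<R^2\,,\qquad
\cB\equiv\la\bar r,\bar r\ra-k\,(R-\gamma)^2>0\,,\qquad(\gamma\equiv\sqrt\Gamma)\,.
\label{crit}
\end{equation}

We first rewrite eq.~(\ref{F}) as
\begin{equation}
F=(\psi-\gamma\xi)^2+\xi\Big\{\frac{2\gamma}{\Lambda}
+\frac{2\Lambda}{\gamma}\big[\la\bar r,\bar r\ra-\la\gamma x-\bar r,\gamma x-\bar r\ra\big]-\eta\Big\}\,.
\end{equation}
We then trade $x$ for the vector $z$ defined by $\gamma x-\bar r=(\gamma-R)\,\hat x+z$, which obeys
$\sum c_Az_A=0$. The square bracket becomes $\cB-\la z,z\ra$, and with $\eta_0=4\sqrt{\cB}$ we find
\begin{equation}
F=(\psi-\gamma\xi)^2+\frac{2\xi\Lambda}{\gamma}
\Big[\Big(\frac{\gamma}{\Lambda}-\sqrt{\cB}\Big)^2-\la z,z\ra\Big]+(\eta_0-\eta)\,\xi\,.
\label{sos}
\end{equation}
For $\eta=\eta_0$, eqs.~(\ref{U0}) and (\ref{sos}) express $\cU_0$ as a sum of ten squares with positive
coefficients. At $z=0$ we have $\gamma^2\la x,x\ra=\cB-2k\gamma(R-\gamma)$. All the squares thus vanish at
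\begin{equation}
z=0\,,\qquad \Lambda_*=\frac{\gamma}{\sqrt{\cB}}\,,\qquad
\xi_*=\frac{2k\,(R-\gamma)}{\gamma\sqrt{\cB}}\,,
\label{min}
\end{equation}
with $y=\phi_A=0$ and $2\alpha_A=\xi_*k_A-\Lambda_*x_A$. This point is in the allowed domain, since
$\gamma<R$ gives $\xi_*>0$. The ten functions
\[
z\,,\qquad \gamma/\Lambda-\sqrt{\cB}\,,\qquad \psi-\gamma\xi\,,\qquad
2\alpha_A+\Lambda x_A-\xi k_A\,,\qquad y\,,\qquad \phi
\]
have a block-triangular, invertible Jacobian with respect to $(x,\Lambda,\xi,\alpha,y,\phi)$. The Hessian
of $\cU_0$ at the point (\ref{min}) is therefore positive definite.

It remains to pass to the exact potential. By eq.~(\ref{VU}), the function
$\hat V=4\delta^5V/(m^3M^6)$ is analytic in the fields, in $\delta$ and in $\eta$, near the point
(\ref{min}) with $(\delta,\eta)=(0,\eta_0)$. Its limit is
\begin{equation}
\hat V\big|_{\delta=0}=\frac{1}{\Delta^3(\bar\vt_1\bar\vt_2\bar\vt_3)^2}\;
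\frac{\cU_0}{\Lambda^{3/2}\xi^3}\,.
\label{Vhat}
\end{equation}
Since $\cU_0$ and its gradient vanish at that point, the positive prefactor only rescales the Hessian. The
implicit function theorem gives a critical point of $\hat V$, with positive definite Hessian, for all
$(\delta,\eta)$ near $(0,\eta_0)$. Let $\hat V_{\min}(\delta,\eta)$ be the value there. From
eq.~(\ref{sos}),
\begin{equation}
\hat V_{\min}(0,\eta_0)=0\,,\qquad \partial_\eta\hat V_{\min}(0,\eta_0)<0\,.
\end{equation}
A second use of the theorem gives a curve $\eta_*(\delta)$, with $\eta_*(0)=\eta_0$, on which
$\hat V_{\min}=0$. Together with eq.~(\ref{axions}), this shows that for every small $\delta>0$ there is a
fully massive Minkowski vacuum at $\eta=\eta_*(\delta)$. There is also a fully massive de Sitter vacuum
for each $\eta$ in an interval just below $\eta_*(\delta)$.

The argument is unchanged if the $\kappa_A$ depend analytically on $\delta^2\eta$, with eq.~(\ref{crit})
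imposed at $\delta=0$. Indeed, eq.~(\ref{Ppos}) holds identically in $\kappa_A$, so $\hat V$ is still
analytic and has the same limit. We use this freedom to solve the RR BI.

\section{Minkowski and de Sitter vacua from the D6-brane action}
\label{sec:vacua}

\subsection{Solution of the Bianchi identities}

We take
\begin{equation}
N=5\,,\qquad \sum Q_A=14\,,\qquad N_0=8\,,\qquad N_A=32+2M^2(Q_A-2)\,,
\label{choice}
\end{equation}
which solves eq.~(\ref{tad2}). Since $\sum c_A^2=6-2\beta$, this normalization is reached by the rescaling
(\ref{scale}) with $\zeta^2=7/(3-\beta)$. Then $Q_A=\zeta^2c_A^2>7/3$, so all the $N_I$ are positive and no
anti-branes are needed. The remaining requirement is $\zeta^2\lambda=2N=10$. By eq.~(\ref{params}), it is
equivalent to
\begin{equation}
\ve=\frac{\beta\,(5\beta-1)}{14}-\frac{\delta^2\eta}{16\beta}\,.
\label{epsfix}
\end{equation}
We choose
\begin{equation}
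\beta=0.203\,,\qquad\text{so that}\qquad \ve\big|_{\delta=0}=2.175\times10^{-4}\,,
\label{numbers}
\end{equation}
both values being exact. For this $\beta$ and $0<\ve<10^{-2}$, the polynomial
$\kappa^3-\kappa^2+\beta\kappa-\ve$ has signs $-,+,-,+$ at $\kappa=0,\frac1{10},\frac12,1$. It thus has three
simple positive roots $\kappa_1<\kappa_2<\kappa_3$, which sum to one and depend analytically on $\ve$.

We now check eq.~(\ref{crit}). With $d_4=\Xi/4$, the identities of the Appendix give
\begin{equation}
R=\beta^2+\ve\,(2+\beta)\,,\qquad
R^2-\Gamma=24\,\ve\,(\beta^2-\ve^2)\,,\qquad
\la\bar r,\bar r\ra=3\,\ve\,(\beta-\ve)^2\,.
\label{values}
\end{equation}
Since $24\ve<\beta^2<R$, we have $0<\Gamma<R^2$. Moreover $R-\gamma<(R^2-\Gamma)/R<24\ve$, and $k<0.34$ by
eq.~(\ref{xhat}). Hence
\begin{equation}
\cB>0.12\,\ve-0.34\,(24\ve)^2>(0.12-0.043)\,\ve>0\,.
\end{equation}
The criterion is satisfied. At the vacua, eq.~(\ref{ang}) gives $\Re\Omega>0$ and
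\begin{equation}
\frac{|\Im\Omega|}{\Re\Omega}=2\beta\sqrt\xi\;\delta+O(\delta^2)\,.
\label{ratio}
\end{equation}
The D term is thus non-zero, and the bound (\ref{bound}) holds as accurately as we wish. This proves (i),
with the fluxes and the $N_A$ treated as real parameters.

\subsection{Integer fluxes}

By eqs.~(\ref{VU}) and (\ref{U}), the integer $M$ enters $V$ only through an overall factor. Set $m=1$ and
$N=5$. A non-degenerate minimum with $V>0$ persists under small changes of the couplings. There is
therefore a non-empty open set ${\cal O}$ of parameters $(Q_A,e)$ in the hyperplane $\sum Q_A=14$ for which
a fully massive de Sitter vacuum exists. This set does not depend on $M$, and we may take $Q_A>2$ and
$Q_1<3$ on it.

Consider now the following instance of eq.~(\ref{Wgen}):
\begin{equation}
4W=e_0+ie_1T_1-iT_1T_2T_3+\sum(T_A-iQ_A)\,L_A\,.
\label{Wint}
\end{equation}
It has $g_A=0$ and $h_I=-\sum Q_A\omega_{AI}$, that is
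\begin{equation}
h_0=-14\,,\qquad h_A=2M^2(Q_A-7)\,.
\end{equation}
Eq.~(\ref{loc}) still holds, and eq.~(\ref{tad}) again reduces to eq.~(\ref{tad2}). The axion shift
$T_A\to T_A+iQ_A$ brings eq.~(\ref{Wint}) to the form (\ref{W}), with
\begin{equation}
e=e_0-e_1Q_1-Q_1Q_2Q_3\,,
\end{equation}
up to terms linear in $T_A$ with imaginary coefficients. These are removed by a shift of the $\Im L_A$.

Let $M$ be prime, and take $Q_A\in\mathbb Z/M$ with sum 14 and $2<Q_1<3$. Then $\omega_{AI}$ and $h_I$ are
integers, and the $N_I$ are even integers. Since $MQ_1$ is prime to $M$, the combination $e_0-e_1Q_1$ takes
every value in $\mathbb Z/M$ as $e_0$ and $e_1$ run over the integers. We can thus approximate each of the
coordinates $(Q_1,Q_2,e)$ of any point of ${\cal O}$ to within $1/M$. For every sufficiently large prime
$M$, some integer fluxes therefore give a point of ${\cal O}$. This proves (ii).

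The Minkowski vacua require one real tuning, and we do not claim that integer fluxes achieve it exactly.
They do approach it, since ${\cal O}$ can be chosen with a Minkowski point on its boundary. Among the
integer-flux de Sitter vacua, the ratio of the vacuum energy to the smallest squared mass of the main
moduli, in Planck units, can therefore be arbitrarily small.

\section{D terms in two-derivative supergravity}
\label{sec:two}

\subsection{Failure of the truncated brane action}

If we replace eq.~(\ref{VD}) by its two-derivative form, eq.~(\ref{dDBI}) becomes
\begin{equation}
d=\frac{(\sum\vt_A-\vt_1\vt_2\vt_3)^2}{1-\sum r_A}\,,\qquad
d_4=\frac14\,\Xi(\vt)+\frac14\Big(\sum\vt_A\Big)^4\,.
\end{equation}
The relative change in $V_D$ is only $O(\delta^2)$. However, $V_F$ and $V_D$ cancel to the same accuracy, so
the change survives in the limit:
\begin{equation}
\Gamma\to\Gamma+16\,\beta^3(\beta-\ve)\,.
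\end{equation}
For the values (\ref{numbers}), the new $\Gamma$ exceeds $0.027$, whereas $3R^2<0.006$.

We now show that a critical point of eq.~(\ref{Vhat}) with non-negative energy and non-negative Hessian
requires $\Gamma\le3R^2$, for any $\eta$. At a critical point the explicit squares in eq.~(\ref{U0})
vanish, so it suffices to study $F/(\Lambda^{3/2}\xi^3)$.

Stationarity in $x$ gives $\xi\bar r-\psi x=(\xi R-\psi)\,\hat x$. Take a vector $z\neq0$ with
$\sum c_Az_A=\la x,z\ra=0$. The second-order change of $F$ along it is $-2\psi\Lambda\la z,z\ra$, so
$\psi\ge0$. Stationarity in $\Lambda$ reads
\begin{equation}
4k\Lambda\,(\xi R-\psi)=2\psi^2+\frac32F\,,
\end{equation}
so $F\ge0$ implies $\psi\le\xi R$. Finally, stationarity in $\xi$ gives
$\xi^5\,\partial_\xi^2(F/\xi^3)=3\psi^2-\Gamma\xi^2$, which must be non-negative. Hence
$\Gamma\xi^2\le3\psi^2\le3R^2\xi^2$.

The conditions we used are preserved under limits. For small $\delta$, the truncated potential therefore has
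no Minkowski or de Sitter minimum in any given compact range of $\eta$ and of the variables
(\ref{coords}). The DBI potential does have such minima, and they obey eq.~(\ref{bound}). This proves (iii).

\subsection{A model without charged matter}

The mechanism itself does not require higher derivatives. Consider the two-derivative supergravity with the
seven main moduli, the superpotential (\ref{W}) with $M=1$, and one vector multiplet. We gauge the same
shift as before, $\delta(S,U_A)\propto i\,(1,-1,-1,-1)$, and take
\begin{equation}
f=\frac{S+U_2}{2\lambda}\,,\qquad
D=\frac12\Big(\frac1s-\sum\frac1{u_A}\Big)\,,\qquad
V_D=\frac{D^2}{2\Re f}\,.
\end{equation}
Now $K$, $W$ and $f$ are all gauge invariant and all the fermions are neutral. The theory is thus free of
anomalies with no further fields. Its potential has the form (\ref{U}), with
\begin{equation}
d=\frac{(\sum\vt_A-\vt_1\vt_2\vt_3)^2}{1+r_2}\,,\qquad
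d_4=-r_2\Big(\sum\vt_A\Big)^2-2\,\vt_1\vt_2\vt_3\sum\vt_A\,.
\end{equation}
From eq.~(\ref{Gamma}) and the Appendix,
\begin{equation}
R^2-\Gamma=8\,(\beta-\ve)\,\big[\ve\,(5\beta+3\ve)+2\beta\,\bar r_2\big]>0\,.
\end{equation}
Keep $\beta=0.203$ and take $\ve$ small. Then $\kappa_1=\ve/(\kappa_2\kappa_3)<20\ve$, so
$\bar r_2=\bar\vt_1\bar\vt_3=O(\ve)$. It follows that $R-\gamma=O(\ve)$ and
$\cB=3\beta^2\ve+O(\ve^2)$. Eq.~(\ref{crit}) holds for every sufficiently small $\ve>0$, and
section~\ref{sec:crit} proves (iv). In this theory the thirteen massive fields are all the scalars there
are. Its gauge kinetic function, however, is not that of a factorizable D6-brane with the given $q^I$.

\section{Conclusions and outlook}
\label{sec:concl}

We have shown that the classical potential of \cite{vz}, with all the consistency conditions imposed there,
has Minkowski and de Sitter minima with no massless main modulus. The tilted stack contributes in two ways.
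Its D term cancels the leading correction to the no-scale potential and fixes the ratios of the $u_A$. Its
gauge invariance leaves a combination of RR fluxes that no RR axion can remove, and this helps to fix the
remaining light fields. There is no conflict with the theorem of \cite{jz}, which assumes a pure F-term
potential. With the usual reading of $V$ as the reduction of the ten-dimensional action with smeared sources,
our vacua show that the conjectures of \cite{andriot,mmc} on the closed string spectrum cannot be extended,
within this truncation, to D6-branes at general angles.

Several steps separate these minima from string vacua. First, the integer-flux solutions have
$t_A=O(\delta)$ and large wrapping numbers, so corrections to the classical potential are not under control.
This agrees with the general arguments of \cite{control}. Second, we took the O6 charge and the flux
normalization from \cite{vz}. We did not study twisted sectors, or the further quantization conditions that
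come from the global structure of the internal space.

Third, setting the open string fields to zero is a real restriction. In flat space, two D6-branes at relative
angles $\varphi_A$ have scalars with squared masses proportional to $|\varphi_B|+|\varphi_C|-|\varphi_A|$
\cite{bdl}. Our angles $\theta_A=\arctan\vt_A$ obey strict triangle inequalities for small $\delta$, since
$\bar\vt_B+\bar\vt_C-\bar\vt_A=2\kappa_B\kappa_C$. This formula thus gives no tachyon between the tilted stack
and its image, or between that stack and the $N_0$ branes. It does give one, with squared mass proportional to
$\theta_A-\theta_B-\theta_C$, at the intersections with the $N_A$ branes. It would be interesting to replace
those three stacks by O6-planes of positive tension, or to find a brane realization of the model without
charged matter. We have not solved the charge conditions for either possibility.

\appendix
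\section{Algebraic identities and explicit data}

We first derive the identities used in sections~\ref{sec:vacua} and \ref{sec:two}. They follow from
$\sum\kappa_A^2=1-2\beta$, $\sum\kappa_A^3=1-3\beta+3\ve$ and
\begin{equation}
\bar r_A=\ve+\kappa_B^2\kappa_C^2\,,\qquad
\bar\vt_1\bar\vt_2\bar\vt_3=\ve\,(\beta-\ve)\,,\qquad
\bar r_B\bar r_C=\ve\,(\beta-\ve)\,\bar\vt_A\,.
\end{equation}
We find
\begin{align}
R&=\sum(1+\kappa_A)(\ve+\kappa_B^2\kappa_C^2)=4\ve+(\beta^2-2\ve)+\ve\beta\,,\\
\la\bar r,\bar r\ra&=\ve(\beta-\ve)\sum(\kappa_A-\kappa_A^3)=3\ve\,(\beta-\ve)^2\,,\\
\sum c_Bc_C\bar r_B\bar r_C&=\ve(\beta-\ve)\sum(2-\kappa_A+\kappa_B\kappa_C)\,\kappa_A(1-\kappa_A)
=\ve(\beta-\ve)(3\beta+5\ve)\,.
\end{align}
The factorized form of eq.~(\ref{heron}) gives $\Xi(\bar\vt)=16\beta\ve^2$ and $\Xi(c)=32(\beta-\ve)$. For the
DBI potential, $\lambda_0d_4(\bar\vt)=16\ve^2(\beta-\ve)$, and eq.~(\ref{values}) follows.

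In the component notation of eq.~(A.1) of \cite{vz}, the geometrical fluxes of eq.~(\ref{W}) are
\begin{equation}
\omega_{79}{}^{6}=\omega_{95}{}^{8}=\omega_{57}{}^{10}=-1\,,
\end{equation}
with the other nine components in that equation equal to $-M^2$. In eq.~(\ref{alg}), the $X_i$ correspond to
the directions $(6,8,10)$ and the $Y_i$ to $(5,7,9)$.

For the values (\ref{numbers}) at $\delta=0$, the formulae above give, after rounding,
\begin{gather}
\kappa_A\simeq(0.00108,\;0.281,\;0.717)\,,\qquad R\simeq0.0417\,,\qquad\gamma\simeq0.0390\,,\qquad
k\simeq0.3395\,,\nonumber\\
\cB\simeq2.44\times10^{-5}\,,\qquad\eta_0\simeq0.0198\,,\qquad\Lambda_*\simeq7.90\,,\qquad\xi_*\simeq9.4\,.
\end{gather}
In the normalization (\ref{choice}), and at leading order in $\delta$, the Minkowski vacuum has
\begin{gather}
Q_A\simeq(2.51,\;4.11,\;7.38)\,,\qquad e\,m^2\simeq-34.5\,\delta^4\,,\qquad
\vt_A\simeq\delta\,(0.0033,\;0.62,\;0.62)\,,\nonumber\\
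t_A\simeq7.03\,c_A\,\frac{\delta}{m}\,,\qquad s\simeq38.8\,\frac{\delta}{m}\,,\qquad
u_A=\frac{s\,\vt_B\vt_C}{M^2}\,.
\end{gather}

\end{document}
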